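\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\def\G{\mathcal{G}}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\sav}{sav}

\title[Oriented graphs and digraphs with a forbidden cycle]{The number and typical structure of oriented graphs and digraphs with a forbidden cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"uhn, Osthus, Townsend and Zhao showed that a typical oriented graph without a directed $k$-cycle has between $cn/\log n$ and $o(n^2)$ backwards edges in a transitive-optimal ordering. They conjectured that the truth is $\Theta(n)$, also for digraphs when $k$ is even, and asked whether even $o(n^2)$ holds for digraphs when $k$ is odd. We show that, for every $k\ge3$ and in both settings, this number is $(\mu+o(1))n$ for a constant $\mu>0$ and is asymptotically normal. We also count these oriented graphs and digraphs with an exponentially small relative error, and show that typically their largest strong component has $\Theta(\log n)$ vertices.
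\end{abstract}

\maketitle

\section{Introduction}

\subsection{$H$-free graphs and digraphs}
Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} proved that almost all triangle-free graphs are bipartite, and Kolaitis, Pr\"omel and Rothschild~\cite{KPR} extended this to all cliques. Such exact structural results also yield asymptotic formulae for the number of graphs in question.

The directed problem was raised by Cherlin~\cite{Cher}. K\"uhn, Osthus, Townsend and Zhao~\cite{KOTZ} solved it exactly for forbidden transitive tournaments, and approximately for forbidden directed cycles. Here we solve the cycle case exactly. The natural benchmark is the class of acyclic digraphs, counted by Robinson~\cite{Rob} and Stanley~\cite{Stan}. Up to a constant factor, it has $n!\,2^{\binom n2}\rho_0^{-n}$ members on $n$ vertices, where $\rho_0=1.488\ldots$ (see~\cite{BRRW}). The related problem of counting the orientations of a given graph that avoid a directed cycle is studied in~\cite{AY,BJS,CCM}.

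\subsection{Oriented graphs and digraphs with a forbidden cycle}
Our digraphs are labelled and have no loops or repeated edges. A \emph{double edge} is a pair of opposite edges, and an \emph{oriented graph} is a digraph without double edges. We write $C_k$ for the directed cycle of length $k$, and \emph{$C_k$-free} means having no copy of $C_k$, induced or not. For a class $\G$, let $\G_n$ be the set of its members with vertex set $[n]$. A property holds for \emph{almost all} members if their proportion in $\G_n$ tends to $1$.

An ordering of $V(G)$ is \emph{transitive-optimal} if it minimises the number of edges directed from a later vertex to an earlier one. We write $\beta(G)$ for this minimum number of \emph{backwards edges}. Note that $\beta$ is additive over strong components.

Cherlin conjectured that $\beta(G)=0$ for almost all $C_3$-free oriented graphs. This was disproved in \cite[Theorem 1.3]{KOTZ}, where it is shown that $cn/\log n\le\beta(G)=o(n^2)$ for almost all $C_k$-free oriented graphs, and for almost all $C_k$-free digraphs if $k$ is even. That paper also proposed the following.

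\begin{conjecture}[{\cite[Conjecture 1.4]{KOTZ}}]\label{conj}
Let $k\ge3$. Then $\beta(G)=\Theta(n)$ for almost all $C_k$-free oriented graphs. If $k$ is even, the same is true for $C_k$-free digraphs.
\end{conjecture}

For odd $k$, bipartite digraphs are $C_k$-free and number $2^{n^2/2+O(n)}$, so they compete with the acyclic ones. In this case it was left open \cite[Question 1.5]{KOTZ} whether $\beta(G)=o(n^2)$ for almost all $C_k$-free digraphs.

A preprint of Liu and Liang~\cite{LL} announces a proof of Conjecture~\ref{conj}. We were unable to verify it: its argument for the upper bound appears to give only $o(n^2)$, and the upper bound in its inequality~(5) is smaller than the number of acyclic digraphs. We use nothing from it.

Our main result implies Conjecture~\ref{conj}, answers the question for odd $k$, and is considerably more precise than either statement.

\begin{theorem}\label{main}
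Let $k\ge3$, and let $\G$ be the class of $C_k$-free oriented graphs or the class of $C_k$-free digraphs. There are constants $A,\rho,\mu,\sigma,c_1,c_2>0$ and $\theta<1$ such that the following hold.
\begin{enumerate}[{\rm (i)}]
\item $|\G_n|=(A+O(\theta^n))\,n!\,2^{\binom n2}\rho^{-n}$.
\item If $G$ is uniformly random in $\G_n$, then $(\beta(G)-\mu n)/(\sigma\sqrt n)$ converges in distribution to a standard normal variable. In particular, $\beta(G)=(\mu+o(1))n$ for almost all $G$.
\item For almost all $G$, the largest strong component has between $c_1\log n$ and $c_2\log n$ vertices.
\end{enumerate}
\end{theorem}

By (iii), almost every $G$ has a transitive-optimal ordering in which each backwards edge spans only $O(\log n)$ positions. We have no closed form for the constants, but $\rho$ is identified as a zero of a power series at the end of Section~\ref{sec:count}.

Most of this holds more generally. Call a class of $C_k$-free digraphs \emph{$k$-admissible} if it contains the one-vertex digraph, is closed under isomorphism and taking induced subdigraphs, and contains every digraph whose strong components all belong to it. For example, we may forbid $C_k$ together with any family of strongly connected digraphs on at least two vertices. Forbidding $C_2$ and $C_k$ gives the $C_k$-free oriented graphs.

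\begin{theorem}\label{general}
Let $k\ge3$ and let $\G$ be a $k$-admissible class whose members are not all acyclic. Then {\rm (i)}, {\rm (ii)} and the upper bound in {\rm (iii)} of Theorem~\ref{main} hold for $\G$.
\end{theorem}

\subsection{Sketch of proofs}
The main step is to show that strongly connected members of $\G$ are rare on the exponential scale (Theorem~\ref{gap}).

In Section~\ref{sec:cont} we measure the position of a vertex by the number of bits needed to describe its in-neighbourhood. If no small vertex set is unusually cheap to describe, then the digraph has a Hall-type expansion property. A version of the Kleitman--Winston container algorithm~\cite{KW} then shows that positions are almost monotone along edges. Discarding graphs with a cheaply described set of vertices is an idea of Kleitman and Rothschild~\cite{KR}. We phrase it in the language of the incompressibility method~\cite{LV}.

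In Section~\ref{sec:rough} we deduce that all but an exponentially small proportion of $\G_n$ can be cut into two linear-sized parts with only $n^{0.95}$ edges going backwards. The approximate structure theorem of~\cite{KOTZ} is used to make both parts large.

In Section~\ref{sec:exact} we cut recursively, and find linearly many places that are crossed only by backwards edges of bounded length. An argument in the spirit of Simon's inequality in statistical mechanics~\cite{Sim} then gives Theorem~\ref{gap}. Finally, in Section~\ref{sec:count} we use a renewal decomposition and standard singularity analysis (as in~\cite{FS}) to derive Theorems~\ref{main} and~\ref{general}.

\section{Notation and tools}\label{sec:tools}
We write $|H|$ for the number of vertices of $H$, and $uv$ for the edge from $u$ to $v$. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$. Paths have no repeated vertices and, in digraphs, are directed. Logarithms written $\log$ are to base $2$. We write $\ent$ for the binary entropy function, so that an $m$-set has at most $2^{\ent(p)m}$ subsets of size at most $pm$ when $p\le1/2$. The notation $a\ll b$ means that $a$ is sufficiently small in terms of $b$. We ignore rounding where it is harmless.

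From now on we fix $k\ge3$ and a $k$-admissible class $\G$, on which implicit constants may depend. Let $f(n):=|\G_n|$, with $f(0)=1$. Adding a vertex with no in-neighbours preserves membership of $\G$, so
\begin{equation}\label{eq:triv}
f(n)\ge2^{\binom n2-\binom m2}f(m)\qquad(0\le m\le n).
\end{equation}
The \emph{weight} of a digraph $G$ on $[m]$ is $w(G):=1/(m!\,2^{\binom m2})$, and the weight of a family is the sum of the weights of its members. Let $g_m$ be the weight of $\G_m$, and let $s_m$ be the weight of its strongly connected members (with $s_0=0$).

We often use the following \emph{product rule}. Let $\mathcal A_i$ be a family of digraphs on $[m_i]$, where $m_1+\dots+m_r=n$. Choose an ordered partition of $[n]$ into parts of sizes $m_i$, a member of $\mathcal A_i$ on the $i$th part (identified with $[m_i]$ in increasing order), and any set of edges from earlier parts to later parts. The number of ways to do this is $n!\,2^{\binom n2}\prod_i w(\mathcal A_i)$. If $\mathcal A_i\subseteq\G$ for all $i$, the resulting digraphs lie in $\G$.

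\begin{proposition}\label{ratio}
We have $g_{n-1}\le2g_n$ for all $n\ge1$.
\end{proposition}
\begin{proof}
Let $a_n:=g_{n-1}/g_n$, so $a_1=1$. For $n\ge2$, let $X$ count the vertices of in-degree zero in a uniformly random member of $\G_n$. Then $\E X=a_n$ and $\E X(X-1)=a_na_{n-1}/2$. Since $(\E X)^2\le\E X^2$, we get $a_n\le1+a_{n-1}/2$. So $a_n\le2$ by induction.
\end{proof}

A \emph{transitive-bipartite blow up} is a digraph with an ordered partition into classes, each a single vertex or a complete balanced bipartite digraph (with all edges double), such that between classes exactly the edges from earlier to later classes are present. Let $f^*(n)$ be the number of $C_k$-free digraphs on $[n]$. We need the following consequence of parts (ii) and (iii) of \cite[Lemma 6.8]{KOTZ}.

\begin{lemma}[\cite{KOTZ}]\label{KOTZ}
For every $\alpha>0$ there is $\eps>0$ such that, for large $n$, all but at most $2^{-\eps n^2}f^*(n)$ of the $C_k$-free digraphs on $[n]$ have at most $\alpha n^2$ edges outside some transitive-bipartite blow up on $[n]$.
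\end{lemma}

We write $K(x\mid y)$ for the Kolmogorov complexity of $x$ given $y$. This is the length of a shortest binary string from which a fixed universal machine, given $y$ and the integer $n$, computes $x$. We use only the following basic facts (see~\cite{LV}).
\begin{itemize}
\item For fixed $y$, fewer than $2^{\ell+1}$ objects $x$ satisfy $K(x\mid y)\le\ell$.
\item If a fixed algorithm computes $x$ from $y$, $n$ and $\ell$ further bits, then $K(x\mid y)\le\ell+O(1)$.
\item Descriptions of length polynomial in $n$ can be concatenated at a cost of $O(\log n)$ bits each.
\end{itemize}
For instance, a subset of a known set $A$ can be described in $|A|+O(1)$ bits, and $t\ge1$ vertices can be listed in $O(t\log n)$ bits.

\section{Containers for neighbourhoods}\label{sec:cont}
In this section $n$ is large and all vertex sets are subsets of $[n]$. Put
\[
\lambda:=\lceil n^{0.01}\rceil,\qquad \nu:=2\lambda\log n,\qquad \tau:=n^{0.45}.
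\]
For a positive integer $x$, an \emph{$x$-hole} in $H$ is a pair $(A,B)$ of vertex sets, not necessarily disjoint, such that $|A|+|B|\ge|H|+x$, each vertex of $A$ has at most $x/\lambda$ out-neighbours in $B$, and each vertex of $B$ has at most $x/\lambda$ in-neighbours in $A$. We call $H$ a \emph{$\delta$-expander} if it has no $x$-hole with $x\ge\delta$.

\begin{lemma}\label{KW}
Let $\delta\ge\tau$, let $H$ be a $\delta$-expander, and let $H'=H-T$ with $|T|\le\lambda$. For every $U\subseteq V(H')$ and every integer $r\ge1$, there are $A,W,F\subseteq V(H')$ with $F\subseteq U\subseteq A$ such that
\begin{enumerate}[{\rm (i)}]
\item each vertex of $W$ has an in-neighbour in $F$ or at least $r$ in-neighbours in $U$;
\item $|F|\le\nu$ and $|A|\le|W|+2\delta+r\nu$;
\item $K(A,W,F\mid H')=O(r\nu\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in $H'$, starting with $X=Y=V(H')$ and $F=Z=\emptyset$. While $x:=|X|+|Y|-|H'|$ is at least $2\delta$, we perform the following step. We have $x-|T|\ge\max\{\delta,x/2\}$, so $(X,Y)$ is not an $(x-|T|)$-hole in $H$. Hence one of the following applies. We prefer (a) to (b), and take the eligible vertex with the least label.
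\begin{enumerate}[(a)]
\item Some $u\in X$ has more than $x/(2\lambda)$ out-neighbours in $Y$. If $u\notin U$, delete $u$ from $X$. Otherwise add $u$ to $F$, delete $N^+(u)$ from $Y$, and call the step \emph{major}.
\item Some $u\in Y$ has more than $x/(2\lambda)$ in-neighbours in $X$. If $u$ has at least $r$ in-neighbours in $U$, delete $u$ from $Y$. Otherwise add $N^-(u)\cap U$ to $Z$, delete $N^-(u)$ from $X$, and call the step \emph{major}.
\end{enumerate}
There are at most $2n$ steps. A major step multiplies $x$ by at most $1-1/(2\lambda)$, so there are at most $\nu$ major steps. Thus $|F|\le\nu$ and $|Z|\le r\nu$.

At the end put $A:=X\cup Z$ and $W:=V(H')\setminus Y$. Then $U\subseteq A$, and (i) and (ii) hold. Given $H'$, the number of steps and the indices of the major steps determine $X$, $Y$ and $F$. Listing these numbers and $Z$ gives (iii).
\end{proof}

\begin{lemma}\label{paths}
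Let $\delta,H,H'$ be as in Lemma~\ref{KW} and let $1\le j\le k-2$. Suppose that $U,U'\subseteq V(H')$ and that $H'$ has no path of length $j$ from $U$ to $U'$. Then there are $A\supseteq U$ and $B\supseteq U'$ in $V(H')$ with
\[
|A|+|B|\le|H|+O(\delta)\qquad\text{and}\qquad K(A,B\mid H')\le\tau.
\]
In particular, $K(U\mid H')+K(U'\mid H')\le|H|+O(\delta)$.
\end{lemma}
\begin{proof}
Let $U_0:=U$. For $i=0,\dots,j-1$, apply Lemma~\ref{KW} to $U_i$ with $r=k$ to obtain $A_i,W_i,F_i$, and put $U_{i+1}:=W_i\setminus(F_0\cup\dots\cup F_i)$. Then $|U_{i+1}|\ge|A_i|-O(\delta)$ and $|A_i|\ge|U_i|$, so $|U_j|\ge|A_0|-O(\delta)$.

Each $u_j\in U_j$ is the end of a path $u_0\dots u_j$ with $u_i\in U_i$, which we build backwards. If $u_{i+1}$ has an in-neighbour in $F_i$, we take it as $u_i$. It is unused because $F_i$ is disjoint from $U_{i+1},\dots,U_j$. Otherwise $u_{i+1}$ has at least $k$ in-neighbours in $U_i$, and one of them is unused.

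Hence $U_j\cap U'=\emptyset$, and we may take $A:=A_0$ and $B:=V(H')\setminus U_j$. By Lemma~\ref{KW}(iii), $K(A,B\mid H')=O(\nu\log n)$, which is at most $\tau$.
\end{proof}

In view of \eqref{eq:triv}, a vertex of $H$ should cost about $|H|$ bits. We define the \emph{saving} of $H$ by
\[
\sav(H):=\max\Big\{|H|-\frac{K(H\mid H-T)}{|T|}\ :\ T\subseteq V(H),\ 1\le|T|\le\lambda\Big\},
\]
and let it be zero if $H$ has no vertices.

\begin{lemma}\label{expander}
If $\delta\ge\tau$ and $\sav(H)\le\delta$, then $H$ is a $3\delta$-expander.
\end{lemma}
\begin{proof}
Suppose not. Let $x\ge3\delta$ be the largest integer for which $H$ has an $x$-hole $(A,B)$. Then $H$ is an $(x+1)$-expander. As $|A\cap B|\ge x$, we can choose $T\subseteq A\cap B$ of size $\lambda$.

We first show that the hole has a short description. Apply Lemma~\ref{KW} to $U=A\setminus T$ in $H'=H-T$, with $r=\lfloor x/\lambda\rfloor+1$, to obtain $A^*,W,F$. Note that $r\nu=O(x\log n)$. Vertices of $B$ have fewer than $r$ in-neighbours in $U$, so each vertex of $W\cap B$ has an in-neighbour in $F$. Thus $|W\cap B|\le\nu x/\lambda=O(x\log n)$. Therefore
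\[
|A|-\lambda\le|A^*|\le|W|+O(x\log n)\le|H|-|B|+O(x\log n)\le|A|+O(x\log n),
\]
so $|A|$, $|A^*|$, $|W|$ and $|H|-|B|$ agree up to $O(x\log n)$. Since $A\setminus T\subseteq A^*$ and $W\cap B$ is small, both $A\triangle A^*$ and $B\triangle(V(H)\setminus W)$ have size $O(x\log n)$. Listing these sets shows that $K(T,A,B\mid H')=O(x\log^2n)$.

For each $v\in T$ we now describe $N^+(v)\setminus B$ in $|H|-|B|$ bits and $N^-(v)\setminus A$ in $|H|-|A|$ bits. We list the at most $2x/\lambda$ remaining neighbours. This gives
\[
K(H\mid H-T)\le\lambda(|H|-x)+O(x\log^2n)\le\lambda(|H|-x/2).
\]
So $\sav(H)\ge x/2>\delta$, a contradiction.
\end{proof}

Let $G$ be a digraph on $[n]$, let $H$ be an induced subdigraph, and let $v\in[n]$. Define
\[
p^\pm_H(v):=K\big(N_G^\pm(v)\cap V(H)\ \big|\ H-v\big),
\]
where $H-v=H$ if $v\notin V(H)$. In a random acyclic digraph with a given ordering, $p^-_H(v)$ is roughly the number of vertices before $v$. The next lemma shows that it behaves like a position whenever the saving is small.

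\begin{lemma}\label{monotone}
Suppose that $G$ is $C_k$-free, $\delta\ge\tau$ and $\sav(H)\le\delta$. Then
\begin{enumerate}[{\rm (i)}]
\item $p_H^+(v)+p_H^-(v)\le|H|+O(\delta)$ for every $v\in[n]$;
\item $p_H^+(v)+p_H^-(v)\ge|H|-O(\delta)$ for every $v\in V(H)$;
\item $p_H^-(u)\le p_H^-(v)+O(\delta)$ for every edge $uv$ of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{expander}, $H$ is a $3\delta$-expander. There is no path of length $k-2$ from $N^+(v)$ to $N^-(v)$ in $H-v$, so Lemma~\ref{paths} gives (i). Part (ii) follows from
\[
|H|-\delta\le K(H\mid H-v)\le p_H^+(v)+p_H^-(v)+O(\log n).
\]

For (iii), let $H':=H-\{u,v\}$, and take all neighbourhoods inside $V(H')$. By (ii) it suffices to prove $p^+_H(v)+p^-_H(u)\le|H|+O(\delta)$. Since $H'$ is obtained from $H-u$ or $H-v$ by naming one vertex, this will follow from
\begin{equation}\label{eq:pair}
K(N^+(v)\mid H')+K(N^-(u)\mid H')\le|H|+O(\delta).
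\end{equation}
If $k\ge4$, then $H'$ has no path of length $k-3$ from $N^+(v)$ to $N^-(u)$, and Lemma~\ref{paths} gives \eqref{eq:pair}.

Let $k=3$. For $z\in\{u,v\}$, apply Lemma~\ref{paths} in $H'$ with $j=1$ to get $A_z\supseteq N^+(z)$ and $B_z\supseteq N^-(z)$. Put $m:=|A_v\cap B_u|$. As $N^+(v)\cap N^-(u)=\emptyset$, the four containers leave at most $2^{|A_u|+|B_u|+|A_v|+|B_v|}(3/4)^m$ possibilities for the four neighbourhoods. So
\[
2(|H|-\delta)\le K(H\mid H')\le2|H|+O(\delta)-m\log(4/3).
\]
Hence $m=O(\delta)$ and $|A_v|+|B_u|\le|H|+O(\delta)$, which gives \eqref{eq:pair}.
\end{proof}

\section{Rough structure of typical $C_k$-free oriented graphs and digraphs}\label{sec:rough}
We first rule out a large bipartite piece. Its two sides carry no ordering, and this loses a factorial in the count.

\begin{lemma}\label{double}
For every $\alpha>0$ and large $n$, at most $2^{-2n}f(n)$ members of $\G_n$ have at least $\alpha n^2$ double edges.
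\end{lemma}
\begin{proof}
Choose $1/n\ll\zeta\ll\xi\ll\alpha$, and let $G$ be such a member. Apply Szemer\'edi's regularity lemma~\cite{Sz} to the graph of double edges, take a regular pair of density at least $\alpha$, and discard its vertices of low degree. We obtain disjoint sets $X,Y$ of equal size $q\ge\zeta n$ such that the bipartite graph $J$ of double edges between them has the following two properties. Its minimum degree is at least $\alpha q/2$, and any subsets of $X$ and $Y$ of size at least $\xi q$ are joined by an edge.

Any two vertices of $J$ are joined by a path of each length $\ell\in[3,k]$ of the appropriate parity. Indeed, take $\ell-3$ steps greedily, and then use an edge between the unused parts of the two relevant neighbourhoods. Paths of $J$ can be traversed either way in $G$, so $k$ must be odd.

\medskip\noindent\textbf{Claim 1.} \emph{Given $X,Y$, there are at most $2\cdot4^{q^2}$ choices for $G[X\cup Y]$.}

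If $k\ge5$, then $X$ and $Y$ are independent sets, and the claim is clear. Let $k=3$. No edge of $J$ joins $N_J(x)$ to a neighbour of $x$ on the side of $x$. So each vertex has fewer than $\xi q$ neighbours on its own side. Let $t$ be the larger of the matching numbers of $G[X]$ and $G[Y]$. The edges inside $X$ and $Y$ are covered by $4t$ vertices, so they can be chosen in at most $(2q)^{4t}2^{8t\ent(\xi)q}\le2^{9t\ent(\xi)q}$ ways.

Fix a matching of size $t$, say in $X$. For each of its edges $xx'$ and each $y\in Y$, the edges $x'y$ and $yx$ are not both present. This leaves at most $4^{q^2}(3/4)^{tq}$ choices for the edges between $X$ and $Y$. Summing over $t\ge0$ proves the claim.

\medskip\noindent\textbf{Claim 2.} \emph{Given $G[X\cup Y]$, any other vertex $v$ can be joined to $X\cup Y$ in at most $9\cdot4^q$ ways.}

There is no path of length $k-2$ in $J$ between $N^+(v)\cap X$ and $N^-(v)\cap Y$. If $k\ge5$, one of these sets is therefore empty. If $k=3$ and neither is empty, then one has size less than $\xi q$, and the other avoids the $J$-neighbourhood of a vertex of the first. So the number of choices for these two sets is at most $2^{q+1}+2\cdot2^{\ent(\xi)q}2^{(1-\alpha/2)q}\le3\cdot2^q$. The same holds with $X$ and $Y$ exchanged, which proves the claim.

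\medskip
By the two claims and Proposition~\ref{ratio}, the number of digraphs $G$ is at most
\[
\sum_{\zeta n\le q\le n/2}\frac{n!\cdot2\cdot4^{q^2}(9\cdot4^q)^{n-2q}f(n-2q)}{q!\,q!\,(n-2q)!}
\le n!\,2^{\binom n2}\sum_q\frac{2^{q+1}9^ng_{n-2q}}{(q!)^2}
\le f(n)\sum_q\frac{2^{3q+1}9^n}{(q!)^2}.
\]
The last sum is less than $2^{-2n}$.
\end{proof}

\begin{lemma}\label{degrees}
For large $n$, all but at most $2^{-n}f(n)$ members of $\G_n$ have at least $n/2000$ vertices of in-degree at most $n/300$, and at least $n/2000$ vertices of out-degree at most $n/300$.
\end{lemma}
\begin{proof}
There are at most $(2n)^n$ transitive-bipartite blow ups on $[n]$, and each has at most $n^2/2$ edges. So Lemma~\ref{KOTZ} implies $f^*(n)\le2^{n^2/2+o(n^2)}$, while $f(n)\ge2^{\binom n2}$.

Fix a small $\alpha>0$. By Lemmas~\ref{KOTZ} and~\ref{double}, all but $2^{1-2n}f(n)$ members $G$ of $\G_n$ have at most $\alpha n^2$ double edges, and at most $\alpha n^2$ edges outside some blow up $D$. If $D$ has a class of size at least $n/1000$, then it has at least $10^{-7}n^2$ double edges. Choosing $D$, the edges of $G$ outside $D$, the double edges of $G$, and then the rest, we see that the number of such $G$ is at most
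\[
(2n)^n\,2^{2\ent(\alpha)n^2}\,2^{n^2/2}(3/4)^{10^{-7}n^2}\le2^{-2n}f(n).
\]
Otherwise, list the vertices class by class. The first $n/1000$ of them have in-degree at most $n/500$ in $D$. At most $1000\alpha n\le n/2000$ of these receive more than $n/1000$ edges of $G$ outside $D$. This gives the statement for in-degrees, and out-degrees are symmetric.
\end{proof}

Let $\gamma:=1/3000$. A \emph{sparse cut} of a digraph on $N$ vertices is a partition $(L,R)$ of its vertex set with $|L|,|R|\ge\gamma N$ and at most $N^{0.95}$ edges from $R$ to $L$.

\begin{lemma}\label{cut}
There is $c>0$ such that, for large $n$, all but at most $2^{-cn}f(n)$ members of $\G_n$ have a sparse cut.
\end{lemma}
\begin{proof}
Choose $1/n\ll\eps\ll1/k$. Given $G\in\G_n$, let $H_0:=G$. As long as $\delta_i:=\sav(H_i)$ exceeds $\tau$, choose a set $T_i$ attaining this saving, put $H_{i+1}:=H_i-T_i$, and set $\delta(v):=\delta_i$ for $v\in T_i$. Let $G^*$ be the final digraph, so $\sav(G^*)\le\tau$. Let $S$ be the set of deleted vertices, and let $\Delta:=\sum_{v\in S}\delta(v)\ge\tau|S|$.

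\medskip\noindent\textbf{Claim 1.} \emph{At most $n2^{-\eps n/2}f(n)$ members of $\G_n$ have $\Delta>\eps n$.}

Fix $m=|S|$ and let $M:=\binom n2-\binom{n-m}2$. Since $|T_i|\le\lambda$, we have $\sum_i|T_i||H_i|\le M+\lambda m$. Restoring the sets $T_i$ in reverse order gives
\[
K(G\mid G^*)\le\sum_i\big(|T_i|(|H_i|-\delta_i)+O(\log n)\big)\le M-\Delta+O(\lambda m).
\]
If $\Delta>\eps n$, this is at most $M-\eps n/2-m\log n-1$, because $\lambda m=o(\Delta)$. By \eqref{eq:triv} there are at most $n^m2^{-M}f(n)$ choices for $G^*$. So each value of $m$ contributes at most $2^{-\eps n/2}f(n)$ digraphs, which proves the claim.

\medskip
Now suppose that $\Delta\le\eps n$ and that $G$ satisfies the conclusion of Lemma~\ref{degrees}. It suffices to find a sparse cut in $G$. Note that $|S|\le n^{0.55}$. For every $v\in[n]$ put $\pi(v):=p^-_{G^*}(v)$.

\medskip\noindent\textbf{Claim 2.} \emph{There is $C=C(k)\ge1$ such that the following holds for each edge $uv$ of $G$. If $u,v\notin S$, then $\pi(u)-\pi(v)\le C\tau$. Otherwise $\pi(u)-\pi(v)\le C\max\{\delta(z),n^{0.6}\}$, where $z$ is an end of $uv$ that was deleted first.}

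The first statement is Lemma~\ref{monotone}(iii). For the second, let $z\in T_i$, so that $u,v\in V(H_i)$. Consider any $y\in V(H_i)$. Listing the vertices of $V(H_i)\cap S$ and their adjacencies to $y$ shows that $p^\pm_{H_i}(y)\le p^\pm_{G^*}(y)+O(n^{0.6})$. By Lemma~\ref{monotone}(ii) for $H_i$ and Lemma~\ref{monotone}(i) for $G^*$, we also have
\[
p^-_{H_i}(y)\ge|H_i|-p^+_{G^*}(y)-O(\delta_i+n^{0.6})\ge\pi(y)-O(\delta_i+n^{0.6}).
\]
So $p^-_{H_i}$ and $\pi$ differ by $O(\delta_i+n^{0.6})$ on $V(H_i)$. The claim now follows from Lemma~\ref{monotone}(iii) for $H_i$.

\medskip
Choose an integer $p\in[n/3,2n/3]$ uniformly at random. For any vertex $v$ and any $a\ge1$, the probability that $|\pi(v)-p|\le a$ is at most $10a/n$. We may assume $\eps\le1/(100C)$. By Markov's inequality, some $p$ satisfies all of the following.
\begin{enumerate}[(a)]
\item No $z\in S$ has $|\pi(z)-p|\le C\delta(z)$.
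\item At most $100C\tau$ vertices $v$ have $|\pi(v)-p|\le C\tau$.
\item At most $100Cn^{0.6}$ vertices $v$ have $|\pi(v)-p|\le Cn^{0.6}$, and at most $100Cn^{0.15}$ of them lie in $S$.
\end{enumerate}
Let $L:=\{v:\pi(v)\le p\}$ and $R:=[n]\setminus L$. If $uv$ goes from $R$ to $L$, then $\pi(u)$ and $\pi(v)$ both lie within $\pi(u)-\pi(v)$ of $p$. By Claim~2 and (a), either both ends are counted in (b), or both are counted in (c) and one lies in $S$. So there are $O(n^{0.9}+n^{0.75})$ such edges, which is at most $n^{0.95}$.

Finally, a set of at most $n/300$ vertices has complexity at most $n/4$. So vertices of in-degree at most $n/300$ lie in $L$. If $v\notin S$ has out-degree at most $n/300$, then Lemma~\ref{monotone}(ii) gives $\pi(v)\ge|G^*|-n/4-O(\tau)>2n/3$, so $v\in R$. Hence $|L|,|R|\ge n/2000-|S|\ge\gamma n$.
\end{proof}

\section{Strongly connected $C_k$-free digraphs are rare}\label{sec:exact}
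Let $g(z):=\sum_ng_nz^n$ and $s(z):=\sum_ns_nz^n$, and let $\rho$ be the radius of convergence of $g$. We will use twice that, for some constant $\kappa>0$,
\begin{equation}\label{eq:concave}
l^{0.97}+(N-l)^{0.97}\ge(1+\kappa)N^{0.97}\qquad\text{whenever }\gamma N\le l\le(1-\gamma)N.
\end{equation}
For large $N$, the edges from $R$ to $L$ in a given sparse cut can be chosen in at most $2^{N^{0.96}}$ ways.

\begin{lemma}\label{radius}
We have $0<\rho\le2$ and $s(\rho)\le2$.
\end{lemma}
\begin{proof}
Proposition~\ref{ratio} gives $\rho\le2$. For large $n$, Lemma~\ref{cut} and the product rule give
\[
g_n\le2^{1+n^{0.96}}\sum_{\gamma n\le l\le(1-\gamma)n}g_lg_{n-l}.
\]
By \eqref{eq:concave} and induction, $g_n\le C^n2^{-n^{0.97}}$ for a sufficiently large constant $C$. So $\rho>0$.

Consider the members of $\G$ whose strong components can be ordered so that each sends an edge to the next. This order is unique, and at least half of the possible edge sets from one component to the next are nonempty. So $g(z)\ge\sum_{j\ge0}(s(z)/2)^j$ for $0<z<\rho$. Hence $s(z)<2$ for these $z$, and $s(\rho)\le2$.
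\end{proof}

Given an ordering of $V(G)$, we identify vertices with their positions $1,\dots,n$. Let $\Lambda\in\mathbb N$. A position $p\in[\Lambda,n-\Lambda]$ is \emph{clean} if the following hold whenever $y-x>\Lambda$ and $[x,y]$ meets $[p-\Lambda+1,p+\Lambda]$:
\begin{enumerate}[(C1)]
\item $yx$ is not an edge;
\item at least $\frac18\min\{y-x-1,16\Lambda\}$ positions $u$ with $x<u<y$ are such that $xu$ and $uy$ are edges.
\end{enumerate}

\begin{lemma}\label{clean}
There are $\Lambda\in\mathbb N$ and $c'>0$ such that, for large $n$, the members of $\G_n$ that have no ordering with at least $n/2$ clean positions have total weight at most $2^{-c'n}\rho^{-n}$.
\end{lemma}
\begin{proof}
Let $c$ be given by Lemma~\ref{cut}, and choose $1/n\ll1/n_0\ll\eps\ll c,1/k$. In particular, we may assume that $g_m\le2^{\eps m}\rho^{-m}$ for all $m\ge\gamma n_0$. Put $\Lambda:=10kn_0$ and $\eta:=1/(2000k)$.

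\medskip\noindent\textbf{Step 1: cutting recursively.}
Start with the trivial partition of $V(G)$. While some part has at least $n_0$ vertices and induces a digraph with a sparse cut $(L,R)$, replace it by $L$ followed by $R$. Call the final parts \emph{blocks}. Each block has at least $\gamma n_0$ vertices. A block is \emph{small} if it has fewer than $n_0$ vertices, and \emph{large} otherwise. Large blocks have no sparse cut. We order $V(G)$ block by block, and by label inside each block.

The \emph{scheme} of $G$ consists of the nested intervals of positions produced by this process, together with the edges from later blocks to earlier ones, recorded as pairs of positions. Let $a_N$ be the number of possible schemes on an interval of length $N$. Then $a_N=1$ for $N<n_0$, and otherwise
\[
a_N\le1+N2^{N^{0.96}}\max_{\gamma N\le l\le(1-\gamma)N}a_la_{N-l}.
\]
We may assume $\eps\ge2(\gamma n_0)^{-0.03}$. Then \eqref{eq:concave} and induction give $a_N\le2^{\eps N-N^{0.97}}$ for all $N\ge\gamma n_0$. So there are at most $2^{\eps n}$ schemes.

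Fix a scheme whose large blocks have total size $M$. Then $G$ is determined by the vertex sets of the blocks, the digraphs induced on them, and the set $\Phi$ of edges from earlier blocks to later ones. We view $\Phi$ as a set of pairs of positions. Let $\mathcal P$ be any property of $\Phi$. By the product rule and Lemma~\ref{cut}, the digraphs with this scheme for which $\mathcal P$ holds have weight at most
\begin{equation}\label{eq:scheme}
2^{\eps n-cM}\rho^{-n}\,\mathbb P(\mathcal P),
\end{equation}
where the probability refers to a uniformly random $\Phi$. In particular, the digraphs with $M\ge\eta n$ have total weight at most $2^{(2\eps-c\eta)n}\rho^{-n}$.

\medskip\noindent\textbf{Step 2: weak pairs.}
For $x<y$, let $\ell(x,y)$ be the number of positions strictly between $x$ and $y$ that lie in small blocks. Call $(x,y)$ \emph{weak} if $\ell:=\ell(x,y)\ge\Lambda$ and, from $x$ to $y$, the digraph $\Phi$ has either no path of length $k-1$ or fewer than $\ell/8$ paths of length $2$.

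We bound the probability of this for random $\Phi$. At least $\ell-2n_0\ge0.9\ell$ of the $\ell$ positions lie outside the blocks of $x$ and $y$. Each of these is the middle of a path of length $2$ independently with probability $1/4$. By the Chernoff bound, there are fewer than $\ell/8$ such paths with probability at most $e^{-\ell/50}$.

Among the same positions we can find consecutive groups $W_1,\dots,W_{k-2}$, each a union of small blocks and each of size at least $\ell/(2k)$. Starting at $x$, step greedily into $W_1,\dots,W_{k-3}$, and then look for a vertex of $W_{k-2}$ that completes a path to $y$. This fails with probability at most $k(3/4)^{\ell/(2k)}$. So $(x,y)$ is weak with probability at most $2^{-c''\ell(x,y)}$, where $c''>0$ depends only on $k$.

Suppose that the intervals $[x,y]$ of weak pairs cover at least $\eta n$ positions in small blocks. A minimal subfamily with the same union splits into two families of disjoint intervals. So some family of weak pairs with disjoint intervals has $\sum\ell(x,y)\ge\eta n/3$. Such a family is determined by its at most $2n/\Lambda$ endpoints, so there are at most $2^{\eps n}$ candidates. Pairs with disjoint intervals are weak independently. By \eqref{eq:scheme}, the digraphs for which this happens have total weight at most $2^{(3\eps-c''\eta/3)n}\rho^{-n}$.

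\medskip\noindent\textbf{Step 3: clean positions.}
Call a position \emph{dirty} if it lies in a large block or in the interval of a weak pair. Outside the two families already bounded, there are at most $2\eta n$ dirty positions, and they form runs of length at least $n_0$. So at most $2\eta n(1+40\Lambda/n_0)+O(\Lambda)\le n/2$ positions lie within $20\Lambda$ of a dirty position or of an end of the ordering.

Let $p$ be any other position, and let $x,y$ be as in the definition of cleanness. Then $\ell(x,y)\ge\min\{y-x-1,16\Lambda\}\ge\Lambda$. The pair $(x,y)$ is not weak, since $[x,y]$ contains a position that is not dirty. This gives (C2). It also gives a path of length $k-1$ from $x$ to $y$, and so (C1) holds because $G$ is $C_k$-free.
\end{proof}

\begin{theorem}\label{gap}
The radius of convergence of $s(z)$ is strictly larger than $\rho$.
\end{theorem}
\begin{proof}
Let $\Lambda$ be given by Lemma~\ref{clean}, and put $B:=2^{(17\Lambda)^2}$. Let $h_m$ be the weight of the members of $\G_m$ that have a strong component with at least $m-4\Lambda$ vertices. Order the strong components so that all edges between them go forwards. The product rule then gives $h_m\le\sum_{i+j\le4\Lambda}g_is_{m-i-j}g_j$ for $m>4\Lambda$. So $\sum_mh_m\rho^m<\infty$ by Lemma~\ref{radius}, and we can fix $M\ge20\Lambda$ with
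\[
B\sum_{m\ge M}h_m\rho^m\le\tfrac12.
\]

Let $G\in\G_n$ be strongly connected and have an ordering with at least $n/2$ clean positions. Put $r:=\lfloor n/(2M)\rfloor-1$, and choose clean positions $p_0<\dots<p_r$ with consecutive differences at least $M$. They split $V(G)$ into the intervals $P_0=[1,p_0]$, $P_i=(p_{i-1},p_i]$ for $i\in[r]$, and $P_{r+1}=(p_r,n]$. Let $E_i$ be the last $\Lambda$ positions of $P_i$, and let $F_i$ be the first $\Lambda$ positions of $P_{i+1}$. By (C1), every edge from a position after $p_i$ to a position at most $p_i$ goes from $F_i$ to $E_i$.

\medskip\noindent\textbf{Claim 1.} \emph{Given the labelled digraphs $G[P_i]$ and $G[P_{i+1}]$, without their orderings, there are at most $B$ choices for the edges from $P_{i+1}$ to $P_i$.}

By (C1), the vertices of $F_i$ have in-degree less than $2\Lambda$ in $G[P_{i+1}]$. By (C2) with $x=p_i+1$, all but the first $16\Lambda+1$ vertices of $P_{i+1}$ have in-degree at least $2\Lambda$ there. So $F_i$ lies in a set of at most $17\Lambda$ vertices that is determined by $G[P_{i+1}]$. The same holds for $E_i$ and $G[P_i]$, using out-degrees. This proves the claim.

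\medskip\noindent\textbf{Claim 2.} \emph{For $i\in[r]$, some strong component of $G[P_i]$ misses at most $4\Lambda$ vertices of $P_i$.}

Take a path in $G$ from position $n$ to position $1$. Consider its first vertex before $P_i$, and the last vertex preceding this one on the path that lies after $P_i$. The subpath strictly between them lies in $P_i$, and runs from some $a\in E_i$ to some $b\in F_{i-1}$. Let $u$ be any vertex of $P_i$ other than the first $2\Lambda$ and the last $2\Lambda$. By (C2), $G[P_i]$ has paths from $b$ to $u$ and from $u$ to $a$. So $u$ lies in the strong component of $a$, which proves the claim.

\medskip
Let $0<z<\rho$. By the claims and the product rule, the total weight of these digraphs $G$ is at most
\[
B^{r+1}\sum_{\substack{m_0+\dots+m_{r+1}=n\\ m_1,\dots,m_r\ge M}}g_{m_0}g_{m_{r+1}}\prod_{i=1}^rh_{m_i}\le z^{-n}B\,g(z)^2\,2^{-r}.
\]
For $z=2^{-1/(4M)}\rho$ this is $O(2^{-n/(4M)}\rho^{-n})$. Together with Lemma~\ref{clean}, this shows that $s_n\rho^n$ decays exponentially.
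\end{proof}

\section{Exact counting and the number of backwards edges}\label{sec:count}
By Theorem~\ref{gap}, we can fix $z_0>\rho$ with $s(z_0)<\infty$. The first \emph{layer} of a digraph is the union of its strong components that receive no edge from outside. The later layers are obtained by deleting the first and repeating. Thus edges between different components go from earlier to later layers, and each component outside the first layer receives an edge from the preceding layer. These conditions characterise the layers.

For $a\in\mathbb N\cup\{\infty\}$, $b\in\mathbb N$ and real $t$, put
\[
T_{a,b}(t):=\sum_\Gamma w(\Gamma)\,e^{it\beta(\Gamma)}\prod_J\big(1-2^{-a|J|}\big).
\]
Here $\Gamma$ runs over the members of $\G_b$ with no edges between different strong components, and $J$ runs over the components of $\Gamma$. Write $T_{a,b}:=T_{a,b}(0)$. Then
\begin{equation}\label{eq:T}
T_{1,b}\le T_{a,b}\le T_{\infty,b}\le2^bT_{1,b},\qquad \tfrac12\le T_{a,1}\le1,\qquad \sum_bT_{\infty,b}z_0^b\le e^{s(z_0)}<\infty.
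\end{equation}

The \emph{term} of a sequence $(b_1,\dots,b_r)$ of positive integers, started at $a$, is
\[
T_{a,b_1}(t)\,T_{b_1,b_2}(t)\cdots T_{b_{r-1},b_r}(t)\,z^{b_1+\dots+b_r}.
\]
The empty sequence has term $1$. Let $g_n(t):=\sum_{G\in\G_n}w(G)e^{it\beta(G)}$. By the product rule and the additivity of $\beta$, the series $g(z,t):=\sum_ng_n(t)z^n$ is the sum of all terms started at $\infty$.

Let $U_a(z,t)$ be the sum of the terms started at $a$ with no $b_j$ equal to $1$. Let $V_a(z,t)$ be the sum of those in which $b_r=1$ and no earlier entry equals $1$. Splitting a sequence at its entries equal to $1$ gives
\begin{equation}\label{eq:renewal}
g(z,t)=U_\infty(z,t)+\frac{V_\infty(z,t)\,U_1(z,t)}{1-V_1(z,t)}.
\end{equation}

\begin{lemma}\label{converge}
There is $z_1>\rho$ such that all the series $U_a(z,0)$ and $V_a(z,0)$ converge at $z=z_1$.
\end{lemma}
\begin{proof}
Let $\rho/2\le z<\rho$, and let $\phi(a)$ be the sum of all terms started at $a$, with $t=0$. Then
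\[
\phi(a)=1+\sum_bT_{a,b}z^b\phi(b)\qquad\text{and}\qquad1\le\phi(1)\le\phi(a)\le\phi(\infty)=g(z)<\infty.
\]
Fix $b_0$ with $\sum_{b>b_0}T_{\infty,b}\rho^b\le1/2$. By \eqref{eq:T}, $\phi(\infty)\le2^{b_0}\phi(1)+\phi(\infty)/2$. So $\phi(\infty)\le C\phi(1)$, where $C:=2^{b_0+1}$ does not depend on $z$.

Let $Q(z)$ be the operator on bounded functions on $\mathbb N\cup\{\infty\}$, with the supremum norm, given by $(Q(z)\chi)(a):=\sum_{b\ge2}T_{a,b}z^b\chi(b)$. Then
\[
(Q(z)\phi)(a)\le\phi(a)-T_{a,1}z\phi(1)\le\Big(1-\frac\rho{4C}\Big)\phi(a).
\]
As $Q(z)$ has nonnegative entries, it follows that $\|Q(z)^j\|\le C(1-\rho/(4C))^j$. Fix $j$ for which this bound is at most $1/4$. By \eqref{eq:T}, $Q(z)$ is norm continuous on $[0,z_0]$, so $\|Q(z_1)^j\|\le1/2$ for some $z_1\in(\rho,z_0)$. Hence $U_a(z_1,0)=\sum_{m\ge0}(Q(z_1)^m\mathbf1)(a)$ is finite. Finally, $V_a(z_1,0)\le z_1U_a(z_1,0)$.
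\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Since $g$ has radius of convergence $\rho$, Lemma~\ref{converge} and \eqref{eq:renewal} force $V_1(\rho,0)=1$. The coefficients of $V_1(z,0)$ are nonnegative, and the coefficient of $z$ is $1/2$. So $\rho$ is a simple zero of $1-V_1(z,0)$, and it is the only zero with $|z|\le\rho$. Choose $z_2\in(\rho,z_1)$ such that it is also the only zero with $|z|\le z_2$.

A digraph on $m$ vertices has $\beta\le m^2$. So the four series in \eqref{eq:renewal} are analytic in $z$ and smooth in $t$ for $|z|<z_1$. By Rouch\'e's theorem and the implicit function theorem, for small $|t|$ the function $1-V_1(z,t)$ has a unique zero $\rho(t)$ with $|z|\le z_2$, and $\rho(t)$ is smooth. The residue theorem gives
\begin{equation}\label{eq:asym}
g_n(t)=A(t)\rho(t)^{-n}+O(z_2^{-n})
\end{equation}
uniformly for small $|t|$. Here $A(t)$ is the value of $V_\infty U_1/(z\,\partial_zV_1)$ at $(\rho(t),t)$. It is continuous, and $A(0)>0$. Taking $t=0$ proves (i).

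For (ii), since $V_1(\rho,0)=1$, there are random integers $X\ge1$ and $Y\ge0$ with $V_1(\rho e^u,t)=\E e^{uX+itY}$. Here $X$ records the number of vertices and $Y$ the value of $\beta$. Let $\psi(t):=\ln(\rho/\rho(t))$. Differentiating the identity $\E e^{-\psi(t)X+itY}=1$ twice at $t=0$ gives
\[
\psi(t)=i\mu t-\frac{\sigma^2t^2}2+O(|t|^3),\qquad\text{where }\ \mu=\frac{\E Y}{\E X}\ \text{ and }\ \sigma^2=\frac{\E(Y-\mu X)^2}{\E X}.
\]
The class $\G$ has a strongly connected member containing a cycle. A layer consisting of this member, followed by a one-vertex layer, contributes to $V_1$, so $\mu>0$. Also $(X,Y)=(1,0)$ with positive probability, so $\sigma>0$.

The characteristic function of $\beta(G)$ is $g_n(t)/g_n$. By \eqref{eq:asym}, for each fixed real $x$,
\[
\E\exp\Big(ix\,\frac{\beta(G)-\mu n}{\sigma\sqrt n}\Big)\to e^{-x^2/2}.
\]
So (ii) follows from L\'evy's continuity theorem.

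By the product rule, (i) and Theorem~\ref{gap}, the proportion of $\G_n$ having a strong component with exactly $m$ vertices is at most
\[
\frac1{g_n}\sum_{i+j=n-m}g_is_mg_j=O(ns_m\rho^m)=O\big(n(\rho/z_0)^m\big).
\]
Summing over $m>c_2\log n$, for a large constant $c_2$, gives the upper bound in (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both classes are $k$-admissible and contain $C_{k+1}$. So only the lower bound in (iii) remains.

Let $m>1$ with $m\equiv1\pmod k$. Consider the digraphs on positions $1,\dots,m$ with the following edges:
\begin{itemize}
\item all forward edges spanning distance $1$, $k^2+1$ or $k^2+2$;
\item any set of forward edges spanning distance more than $k^2+2$;
\item the backwards edges from $jk+1$ to $(j-1)k+1$, for $1\le j\le(m-1)/k$.
\end{itemize}
They are strongly connected. A cycle of length at most $k$ moves backwards a total distance of at most $k^2$, so its forward edges all span distance $1$. But then it has at least $k$ forward edges and one backwards edge, which is impossible. So these are $C_k$-free oriented graphs.

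After any initial segment is deleted, the next vertex has in-degree at most $1$, and at most $k^2+2$ of the remaining vertices have this property. So a labelled digraph arises in this way from at most $(k^2+2)^m$ orderings. Hence $s_m\ge\big(2^{k^2+2}(k^2+2)\big)^{-m}$. For a small constant $c_1>0$ and all large $n$, we can therefore choose $m\ge c_1\log n$ such that $\omega:=s_m\rho^{m+1}/4\ge n^{-1/2}$.

A layer consisting of one component of size $m$, followed by a one-vertex layer, contributes at least $s_mz^{m+1}/4$ to $V_1(z,0)$. In particular $\omega\le1$. The series that counts members of $\G$ with no component of size $m$ is thus bounded coefficientwise by the right side of \eqref{eq:renewal} at $t=0$, with $V_1$ replaced by $\widetilde V(z):=V_1(z,0)-s_mz^{m+1}/4$.

Take $z=(1+\eps\omega)\rho$ for a small constant $\eps>0$. Then $z<z_1$ and $\widetilde V(z)\le V_1(z,0)-\omega\le1-\omega/2$. So the members of $\G_n$ with no component of size $m$ have weight $O(\omega^{-1}z^{-n})=o(\rho^{-n})$. By (i), almost all members have a component of size $m$.
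\end{proof}

We finish by identifying $\rho$. Define $a_n$ by the formal identity $\sum_na_nx^n=\exp\big(-\sum_ms_m2^{\binom m2}x^m\big)$. Robinson's formula for digraphs with prescribed strong components \cite{Rob} (see also~\cite{PD}) states that
\[
\frac1{g(z)}=\sum_{n\ge0}a_n2^{-\binom n2}z^n.
\]
Since $|a_n|2^{-\binom n2}\le T_{\infty,n}$ for $n\ge1$, this series converges for $|z|\le z_0$ by \eqref{eq:T}. So $\rho$ is its smallest positive zero. For acyclic digraphs this recovers $\rho_0=1.488\ldots$.

\end{document}
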